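# Modular Invariant Free Fermion Models for Every Form of the Three-Dimensional Hawking-Page Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a unitary, modular invariant conformal field theory (CFT) with the free energy of AdS₃ gravity can behave near the Hawking-Page temperature. We first construct an orbifold of free fermions whose partition function equals the dominant gravitational contribution up to a bounded factor, uniformly in the central charge and in the modular parameter. At the critical point it exhibits the two-phase coexistence of the semi-classical theory. We then show that every symmetric distribution on the mass range between AdS₃ and the critical BTZ black hole occurs as the critical energy distribution of such orbifolds. In any wider window that shrinks to the critical point, every odd non-decreasing energy curve within this range occurs. No other limits are possible.

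## §1. Introduction

The thermodynamics of black holes is one of the few quantitative tests available for a quantum theory of gravity. In three dimensions the test is especially sharp. Asymptotically AdS₃ gravity should be described by a CFT with central charge $c=3l/2G_3$ [1], and this CFT should reproduce the Hawking-Page transition [2] between thermal AdS₃ and the BTZ black hole [3].

Kurita and Sakagami [4] asked what the CFT predicts close to the critical temperature $T_c$, where the saddle point approximation is doubtful. They examined two models of $2c$ free Majorana fermions. The first is modular invariant, and its energy passes smoothly through the masses of conical spaces and small black holes. The second has a first-order transition, but it is not invariant under $\tau\to\tau+1$. Both free energies differ from the semi-classical one at order $c$. They suggested that modular invariance might force the intermediate masses to contribute.

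The leading free energy is now well understood. Keller [5] showed that symmetric orbifolds reproduce it. Hartman, Keller and Stoica [6] derived it for $T\ne T_c$ from sparseness of the light spectrum, and Dey, Pal and Qiao [7] extended this to real angular potential. Pal and Rogelberg [8] included the point $T=T_c$ and proved that sparseness is equivalent to a condition at that point.

These results do not settle the behaviour in the critical region. The error in Ref. [6] diverges as $T\to T_c$, and the bound in Ref. [8] allows a factor $e^{o(c)}$. Symmetric orbifolds in fact disagree with gravity there. By Keller's formula, their partition function at $T_c$ is too large by a factor of order $c$, and their energy is spread uniformly over the intermediate masses. The cause is the Hagedorn growth due to long strings, which is shared by other permutation orbifolds [9]. Modular invariant spectra with large gaps have been constructed [10], but they are not known to belong to CFTs. We are not aware of a published family of CFTs that has been proved to show the semi-classical coexistence of two phases.

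In this paper we construct such a family, and then find all possible behaviours near $T_c$. The models are free fermions with a finite gauge group. Besides permutations, we gauge abelian symmetries whose order grows with $c$. Two known ideas enter: the poles of the grand canonical symmetric orbifold partition function [5, 11], and the effect of conserved charges on the prefactor of Hagedorn growth [12].

In §2 we describe the critical region and the constraints on it. We define the models in §3.1 and evaluate their building block in §3.2. The model with two-phase coexistence is given in §3.3 (Theorem 1). In §3.4 and §3.5 we realize every behaviour that the constraints allow (Theorems 2 and 3). Section 4 contains a summary, and Appendix A treats a general modular parameter.

## §2. Hawking-Page transition near the critical temperature

Let $t=T_c/T$ with $T_c=1/2\pi l$, so that the boundary torus has $\tau=it$. The two classical solutions contribute

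$$
Z_{AdS}=e^{\pi ct/6},\qquad Z_{BTZ}=e^{\pi c/6t}. \tag{2.1}
$$

For general $\tau$, the dominant member of the $SL(2,\mathbb Z)$ family of black holes [13] contributes $e^{\pi cY(\tau)/6}$, where $Y(\tau)=\max_{\gamma\in SL(2,\mathbb Z)}\mathrm{Im}\,\gamma\tau$.

Consider a unitary, modular invariant CFT with discrete spectrum, a unique vacuum and $c_L=c_R=c$. We measure the energy of a state of dimension $\Delta$ by

$$
\varepsilon=8G_3E=\frac{12\Delta}{c}-1,\qquad\text{so that}\qquad Z(it)=\sum e^{-\pi ct\varepsilon/6}. \tag{2.2}
$$

AdS₃ has $\varepsilon=-1$, and the BTZ black hole at $T_c$ has $\varepsilon=1$. Conical spaces have $-1<\varepsilon<0$, and small black holes have $0<\varepsilon<1$.

Put $D=e^{-\pi c/6}Z(i)$. The function $e^{-\pi ct/6}Z(it)$ decreases to $1$ as $t\to\infty$, and $Z(it)=Z(i/t)$. Hence

$$
1\le \frac{Z(it)}{\max(Z_{AdS},Z_{BTZ})}\le D\qquad\text{for all }t>0. \tag{2.3}
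$$

A family of CFTs therefore has the semi-classical free energy at every temperature exactly when $\log D=o(c)$ [8]. There are at most $De^{2\pi\Delta}$ states of dimension at most $\Delta$, so such a family is sparse.

Let $\mu_c$ be the probability distribution of $\varepsilon$ in the canonical ensemble at $T_c$. The window $|T/T_c-1|\sim1/c$ is described by

$$
M_c(u)=\frac{Z\big(i(1-6u/\pi c)\big)}{Z(i)}=\int e^{u\varepsilon}\,d\mu_c(\varepsilon), \tag{2.4}
$$

and the mean energy in this window is $\langle\varepsilon\rangle=(\log M_c)'(u)$. The semi-classical sum $Z_{AdS}+Z_{BTZ}$ gives $M_c\to\cosh u$, the usual finite-size scaling law of a first-order transition [14]. Symmetric orbifolds give $M_c\to\sinh u/u$, as follows from Eq. (2.17) of Ref. [5].

A wider window, of width $w=w(c)$ with $w\to0$ and $cw\to\infty$, is described by

$$
\Phi_c(v)=\frac{6}{\pi cw}\log\frac{Z\big(i(1-wv)\big)}{Z(i)},\qquad \langle\varepsilon\rangle=\Phi_c'(v). \tag{2.5}
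$$

Unitarity and modular invariance impose two conditions as $c\to\infty$.

**(N1)** *Every weak limit of $\mu_c$ is a probability measure on $[-1,1]$, symmetric under $\varepsilon\to-\varepsilon$.*

**(N2)** *Every pointwise limit $\Phi$ of $\Phi_c$ is even and convex, with $\Phi(0)=0$ and slopes in $[-1,1]$.*

To see (N1), note that $\varepsilon\ge-1$ gives $M_c(-u)\le e^u$ for $u\ge0$. Modular invariance gives $M_c(u)=M_c\big(-u/(1-6u/\pi c)\big)$. Thus $M_c$ is locally bounded, uniformly for large $c$. The $\mu_c$ are then tight, and their Laplace transforms converge locally uniformly along any weakly convergent subsequence. The limiting transform is even, so the limiting measure is symmetric. Its support lies in $[-1,\infty)$, and hence in $[-1,1]$.

For (N2), the function $\Phi_c$ is convex, has slope at least $-1$, and obeys $\Phi_c(v)=\Phi_c\big(-v/(1-wv)\big)$. Convex functions that converge pointwise do so locally uniformly, and the claim follows.

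These conditions are the torus versions of constraints found by Poland and Rogelberg [15], who introduced the analogous limits for heavy four-point functions. Our task is the converse: to realize every such limit by actual CFTs.

## §3. CFT description

### 3.1. Gauged free fermion models

We take $c$ Dirac fermions and gauge a finite group $G\subset U(c)$ containing $-1$, which acts in the same way on left and right movers. This action preserves a Dirac mass term and has no anomaly. The standard orbifold construction [16] therefore gives a unitary bosonic CFT with a unique vacuum and central charge $c$. Its partition function is the sum of the determinants $|\det\bar\partial|^2$ over commuting pairs in $G$, divided by $|G|$. The choice $G=\{\pm1\}$ is the modular invariant model of Ref. [4], up to normalization.

Consider first one Dirac fermion on the torus $\mathbb C/\Lambda$. Given a homomorphism $\phi:\Lambda\to\mathbb R/\mathbb Z$, we twist the fermion by $e^{i\pi\phi(\omega)}$ along $\omega\in\Lambda$ and sum over spin structures. Choose a basis of $\Lambda$ with $\omega_2/\omega_1=\sigma=\sigma_1+i\sigma_2$ and $\sigma_2>0$, and put $g=\phi(\omega_1)$, $h=\phi(\omega_2)$. The partition function is

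$$
\begin{aligned}
B(\Lambda,\phi)&=\frac12\sum_{a,b\in\{0,\frac12\}}\left|\frac{\theta\big[a+\frac g2,\;b-\frac h2\big](\sigma)}{\eta(\sigma)}\right|^2\\
&=\frac1{|\eta(\sigma)|^2}\sum_{m,m'\in\mathbb Z}e^{-2\pi\sigma_2[m^2+(m'+g)^2/4]+2\pi im[\sigma_1(m'+g)-h]},
\end{aligned} \tag{3.1}
$$

where $\theta[a,b](\sigma)=\sum_ne^{i\pi\sigma(n+a)^2+2\pi i(n+a)b}$. The first line shows that $B>0$. The transformation laws of $\theta$ and $\eta$ show that $B$ does not depend on the basis. It is also even in $\phi$.

For $R$ flavours, each with its own sum over spin structures, $\phi$ takes values in $\mathbb T^R=\mathbb R^R/\mathbb Z^R$. The partition function is $X(\Lambda,\phi)=\prod_{a=1}^RB(\Lambda,\phi_a)$. Write $x=\pi R/6$, and let $\|\cdot\|$ be the Euclidean distance to $0$ in $\mathbb T^R$. In the second line of (3.1), every term except the leading one has $m\neq0$ or $|m'+g|\ge\frac12$. Hence, for $\sigma_2$ bounded away from zero,

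$$
X(\Lambda,\phi)=e^{x\sigma_2}\left(e^{-\pi\sigma_2\|\phi(\omega_1)\|^2/2}+O(e^{-\pi\sigma_2/8})\right), \tag{3.2}
$$

uniformly in $\phi$ and $\sigma_1$.

A *block* consists of $k$ copies of these $R$ flavours, with the permutation group $S_k$ gauged and the same twist $\phi$ on every copy. A commuting pair in $S_k$ is an action of $\Lambda$ on $k$ points. Each orbit is a covering torus $\mathbb C/\Lambda'$, with $[\Lambda:\Lambda']$ automorphisms, and it carries the restriction of $\phi$. This gives the usual generating function [17] for the partition function $Z_k$ of a block:

$$
\sum_{k\ge0}s^kZ_k(\Lambda,\phi)=\exp\Bigg(\sum_{L\ge1}\frac{s^L}{L}\sum_{[\Lambda:\Lambda']=L}X(\Lambda',\phi)\Bigg). \tag{3.3}
$$

Finally, we take $n$ blocks and gauge a group $A$ of flavour phases, which is a product of cyclic groups of odd order. A factor $\mathbb Z_p$ multiplies one flavour by $p$-th roots of unity, in all copies of certain blocks. Since $p$ is odd, the corresponding component of $\phi$ takes every value in $\frac1p\mathbb Z/\mathbb Z$. Thus $c=nRk$, $G=(\mathbb Z_2^c\rtimes S_k^n)\times A$, and

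$$
Z(\tau)=\frac1{|A|}\sum_{\phi\in\mathrm{Hom}(\Lambda,A)}\ \prod_{b=1}^nZ_k(\Lambda,\phi^{(b)}),\qquad\Lambda=\mathbb Z+\tau\mathbb Z, \tag{3.4}
$$

where $\phi^{(b)}$ is the twist felt by block $b$. No basis of $\Lambda$ enters (3.4), so $Z$ is invariant under the full modular group. Every term is positive.

### 3.2. A single block near the critical temperature

Below, $C$ and $\delta$ denote positive constants independent of $k$, $L$ and $\phi$. Let $y=\mathrm{Im}\,\tau$. There are at most $L^2$ sublattices of index $L$. Exactly one of them contains a given primitive vector $\omega$, namely $\Lambda_{\omega,L}=\mathbb Z\omega+L\Lambda$. Applying (3.2) with $\omega_1=\omega$ gives

$$
X(\Lambda_{\omega,L},\phi)=e^{xLy/|\omega|^2}\left(e^{-\pi Ly\|\phi(\omega)\|^2/2|\omega|^2}+O(e^{-\pi Ly/8|\omega|^2})\right), \tag{3.5}
$$

provided that $y/|\omega|^2$ is bounded away from zero. For any sublattice $\Lambda'$ of index $L$, with shortest non-zero vector $\omega'$, a reduced basis has $\sigma_2\ge\sqrt3/2$. Hence

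$$
X(\Lambda',\phi)\le Ce^{xLy/|\omega'|^2}. \tag{3.6}
$$

Now take $\tau=it$ with $t$ near $1$, and put $g=\phi(1)$ and $h=\phi(it)$. A sublattice containing neither $1$ nor $it$ has $|\omega'|^2\ge1+t^2$, so (3.6) bounds its contribution by $Ce^{xL/2}$. Treating the remaining sublattices by (3.5), we obtain

$$
e^{-xL}\sum_{[\Lambda:\Lambda']=L}X(\Lambda',\phi)=\alpha^L+\tilde\alpha^L+r_L,\qquad |r_L|\le Ce^{-\delta L}, \tag{3.7}
$$

where

$$
\alpha=e^{x(t-1)-\pi t\|g\|^2/2},\qquad\tilde\alpha=e^{x(1/t-1)-\pi\|h\|^2/2t}. \tag{3.8}
$$

Each $r_L$ is real and continuous in $(t,g,h)$.

Define $H(s)=\exp(\sum_Lr_Ls^L/L)=\sum_mH_ms^m$. It is analytic and uniformly bounded on $|s|\le e^{\delta/2}$, so $|H_m|\le Ce^{-\delta m/2}$. By (3.3), the generating function of $z_k=e^{-xk}Z_k$ is $H(s)/[(1-\alpha s)(1-\tilde\alpha s)]$. Therefore

$$
z_k(g,h)=\sum_{m=0}^kH_m\sum_{j=0}^{k-m}\alpha^{k-m-j}\tilde\alpha^{\,j}. \tag{3.9}
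$$

Let $\mathcal H(g,h)$ be the value of $H(1)$ at $t=1$. It is continuous and strictly positive. A quarter rotation of the square lattice, together with evenness in $\phi$, gives $\mathcal H(h,0)=\mathcal H(0,h)$. We set

$$
\mathcal H_0=\mathcal H(0,0),\qquad K(h)=\frac{\mathcal H(0,h)}{1-e^{-\pi\|h\|^2/2}}\le\frac{C}{\|h\|^2}. \tag{3.10}
$$

**Lemma.** *Let $t=1-v/xk$ with $v$ bounded. Suppose that each of $g$ and $h$ is either zero or of norm at least $k^{-1/3}$. As $k\to\infty$, uniformly in $v$, $g$ and $h$,*

$$
z_k(g,h)=\begin{cases}
(1+o(1))\,k\,\mathcal H_0\,\dfrac{\sinh v}{v}, & g=h=0,\\[4pt]
(1+o(1))\,e^{-v}K(h), & g=0,\ h\ne0,\\[2pt]
(1+o(1))\,e^{v}K(g), & g\ne0,\ h=0,\\[2pt]
O\big(ke^{-k^{1/3}}\big), & g\ne0,\ h\ne0.
\end{cases} \tag{3.11}
$$

*In every case $z_k\le Ck$.*

*Proof.* We have $\alpha=e^{-v/k-\pi t\|g\|^2/2}$ and $\tilde\alpha=e^{v/k+O(k^{-2})-\pi\|h\|^2/2t}$. Each product in the inner sum of (3.9) is thus bounded, which gives $z_k\le Ck$. The exponential decay of $H_m$ allows us to take limits at fixed $m$.

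If $g=h=0$, the inner sum divided by $k$ tends to $\int_0^1e^{v(2\xi-1)}d\xi=\sinh v/v$.

If $g=0$ and $h\ne0$, put $\rho=\tilde\alpha/\alpha$. The inner sum equals $\alpha^{k-m}(1-\rho^{k-m+1})/(1-\rho)$. Since $k\|h\|^2\ge k^{1/3}$, we have, uniformly in $h$,

$$
0<\rho<1,\qquad\rho^{k/2}\to0,\qquad1-\rho=(1+o(1))\big(1-e^{-\pi\|h\|^2/2}\big).
$$

Moreover $\alpha^{k-m}\to e^{-v}$, and $\mathcal H$ is bounded below. This proves the second line. The third follows by exchanging $\alpha$ and $\tilde\alpha$.

If $g$ and $h$ are both non-zero, then $\alpha,\tilde\alpha\le\exp(-k^{-2/3})$ for large $k$. Inserting this in (3.9) gives the last line. ∎

The four cases have a simple meaning. In (3.9), $j$ copies are in the BTZ phase and about $k-j$ are in the AdS phase. Without twists all values of $j$ contribute, which produces the factor $k$ and the uniform energy distribution of a symmetric orbifold. The AdS phase tolerates a twist in time, and the BTZ phase tolerates a twist in space. A mixture tolerates neither. Summing over twists thus favours the pure phases by a factor of order $|A|$.

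### 3.3. A model with two-phase coexistence

Let $p$ be odd, and take one block with

$$
R=8,\qquad k=p^3,\qquad A=\mathbb Z_p^8,\qquad c=8p^3. \tag{3.12}
$$

Each factor of $A$ acts on one flavour.

**Theorem 1.** *The models (3.12) have the following properties.*

*(a) There is a constant $\bar K>0$ such that, for $t=1-6u/\pi c$ with $u$ bounded,*

$$
Z(it)=(\bar K+o(1))\,(Z_{AdS}+Z_{BTZ})\qquad(p\to\infty). \tag{3.13}
$$

*Hence $\mu_c\to\frac12(\delta_{-1}+\delta_{1})$ and $\langle\varepsilon\rangle\to\tanh u$.*

*(b) There is a constant $C$ such that, for all large $p$ and all $\tau$ in the upper half plane,*

$$
C^{-1}\le Z(\tau)\,e^{-\pi cY(\tau)/6}\le C. \tag{3.14}
$$

*Proof of (a).* Here $xk=\pi c/6$, so $v=u$. Every non-zero twist has norm at least $1/p=k^{-1/3}$, and the Lemma applies to

$$
e^{-\pi c/6}Z(it)=p^{-8}\sum_{g,h\in A}z_k(g,h).
$$

The untwisted term is $O(p^{-5})$. The terms with both twists non-zero add up to $O(p^{11}e^{-p})$. The remaining terms give

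$$
(1+o(1))\,(e^{-u}+e^{u})\;p^{-8}\sum_{h\ne0}K(h). \tag{3.15}
$$

Surround each $h\in A$ by a cube of side $1/p$. If $h\ne0$, any point $h'$ of its cube has $\|h'\|\le(1+\sqrt2)\|h\|$. By (3.10), the step function defined by the Riemann sum in (3.15) is at most $C\|h'\|^{-2}$, which is integrable on $\mathbb T^8$. Dominated convergence shows that the Riemann sum tends to $\bar K=\int_{\mathbb T^8}K$. This proves (3.13), and so $M_c(u)\to\cosh u$.

Convergence of Laplace transforms for all real $u$ implies weak convergence of the measures [18]. Since $\log M_c$ is convex, its derivative converges as well. ∎

In particular $D\to2\bar K$, so (2.3) already gives (b) on the imaginary axis. The general case is proved in Appendix A.

### 3.4. Models with an arbitrary energy distribution

We next show that (N1) is the only constraint on the critical energy distribution.

**Theorem 2.** *Let $\mu$ be any symmetric probability measure on $[-1,1]$, and let $f(c)\to\infty$ arbitrarily slowly. There is a sequence of models (3.4), with $c\to\infty$ and $D\le f(c)$, such that*

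$$
\mu_c\to\mu\ \text{ weakly},\qquad M_c(u)\to\int e^{u\varepsilon}d\mu(\varepsilon)\ \text{ for all real }u. \tag{3.16}
$$

*Proof.* We couple several blocks by nested gauge groups. Take $n$ blocks with $R=8n$, and divide the flavours of each block into $n$ groups of eight. Let

$$
A=\prod_{i=1}^n\mathbb Z_{p_i}^8,
$$

where the $i$-th factor acts on the $i$-th group of flavours in the blocks $i,i+1,\dots,n$. If $\phi=(\phi_1,\dots,\phi_n)$ with $\phi_i=(g_i,h_i)$, block $b$ feels

$$
\phi^{(b)}=(\phi_1,\dots,\phi_b,0,\dots,0).
$$

Fix $n$ and positive numbers $\kappa_1,\dots,\kappa_n$. Let $k\to\infty$, with odd $p_i$ chosen so that $p_i^8/k\to\kappa_i$. Non-zero twists then have norm at least a constant times $k^{-1/8}$, and the Lemma applies. Since $\pi c/6=nxk$, we have $v=u/n$.

We split the sum

$$
e^{-\pi c/6}Z=|A|^{-1}\sum_\phi\prod_bz_k(\phi^{(b)})
$$

into three parts.

*Both $g$ and $h$ non-zero.* The last block feels every $\phi_i$, so it falls under the fourth line of (3.11). The number of terms and the other factors are bounded by powers of $k$. This part tends to zero.

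*No twist.* This term tends to $\mathcal H_0^n(\sinh v/v)^n/(\kappa_1\cdots\kappa_n)$.

*Exactly one of $g$ and $h$ non-zero.* Suppose that $g=0$ and $h_1=\dots=h_j=0\ne h_{j+1}$, where $0\le j<n$. The first $j$ blocks are untwisted, and the others fall under the second line of (3.11). These terms give

$$
(1+o(1))\,\frac{k^j\,\mathcal H_0^j}{p_1^8\cdots p_j^8}\left(\frac{\sinh v}{v}\right)^{j}e^{-(n-j)v}\left[\frac1{p_{j+1}^8\cdots p_n^8}\sum_h\prod_{b>j}K(h^{(b)})\right]. \tag{3.17}
$$

The bracket is a Riemann sum for

$$
I_j=\int\prod_{b=j+1}^nK(0,\dots,0,h_{j+1},\dots,h_b,0,\dots,0)\;dh_{j+1}\cdots dh_n. \tag{3.18}
$$

To justify the limit, let $h'$ lie in the cell of a lattice point $h$ occurring in the sum. For $b>j$ we have $\|h^{(b)}\|\ge1/p_{j+1}$, and the ratios of the $p_i$ are bounded. Hence

$$
\|h'_b\|\le\|h_b\|+\sqrt2/p_b\le C\|h^{(b)}\|.
$$

The step function is therefore dominated by $C\prod_{b>j}\|h_b'\|^{-2}$, which is integrable. Thus the bracket tends to $I_j$. This number is finite, positive and independent of the $\kappa_i$. The terms with $h=0$ and $g\ne0$ give the same limit with $v\to-v$.

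Setting $I_n=\frac12$ and adding the three parts, we find

$$
e^{-\pi c/6}Z\to\sum_{j=0}^nW_j\left(\frac{\sinh v}{v}\right)^j\cosh\big((n-j)v\big),\qquad W_j=\frac{2I_j\mathcal H_0^j}{\kappa_1\cdots\kappa_j}. \tag{3.19}
$$

The weights can now be tuned independently. Given positive probabilities $\nu_0,\dots,\nu_n$, the choice

$$
\kappa_j=\mathcal H_0\,\frac{I_j\,\nu_{j-1}}{I_{j-1}\,\nu_j} \tag{3.20}
$$

makes $W_j$ proportional to $\nu_j$. Then $D$ tends to the finite number $\sum_jW_j$, and $M_c$ tends to the Laplace transform of the distribution $\mu^{(n)}$ of

$$
\frac{\pm(n-J)+U_1+\dots+U_J}{n}. \tag{3.21}
$$

Here $J=j$ with probability $\nu_j$, the sign is unbiased, each $U_i$ is uniform on $[-1,1]$, and all these variables are independent.

Given $\mu$, choose

$$
\nu_j=\Big(1-\frac1n\Big)\,\mu\big\{\varepsilon:\lfloor n|\varepsilon|\rfloor=n-j\big\}+\frac1{n(n+1)}.
$$

Since $\mu$ is symmetric, the distribution of $\pm(n-J)/n$ tends to $\mu$ as $n\to\infty$. The rest of (3.21) has mean zero and variance at most $1/3n$. Hence $\mu^{(n)}\to\mu$. All these measures lie on $[-1,1]$, so their Laplace transforms converge too.

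For each $n$, take $k$ so large that $D\le f(c)$ and that $M_c$ is within $1/n$ of the transform of $\mu^{(n)}$ on $|u|\le n$. This sequence satisfies the second statement in (3.16), and the first follows by Ref. [18]. ∎

For example, the specific heat at $T_c$ equals $(\pi c/6)^2$ times the variance of $\varepsilon$. The limiting variance is $1$ in the semi-classical theory and $1/3$ for symmetric orbifolds. By Theorem 2 it can take any value in $[0,1]$.

### 3.5. Wider temperature windows

Tensor products of the preceding models are again finite orbifolds of free fermions. They show that (N2) is also sufficient.

**Theorem 3.** *Let $w=w(c)$ satisfy $w\to0$ and $cw\to\infty$. Let $\Phi$ be even and convex, with $\Phi(0)=0$ and slopes in $[-1,1]$. For each positive integer $c$ there is a finite orbifold of $c$ Dirac fermions such that, as $c\to\infty$, we have $\log D=o(c)$ and $\Phi_c\to\Phi$ locally uniformly. In particular, $\langle\varepsilon\rangle\to\Phi'(v)$ wherever $\Phi$ is differentiable.*

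*Proof.* Fix an integer $m$. Choose finitely many supporting lines $\varepsilon_iv-b_i$ of $\Phi$ whose maximum is within $1/3m$ of $\Phi$ on $|v|\le m$. We may take this set to be symmetric under $v\to-v$ and to contain the zero line. All $b_i$ are non-negative and all $\varepsilon_i$ lie in $[-1,1]$.

Let $\mu$ be the symmetric probability measure proportional to $\sum_ie^{-Nb_i}\delta_{\varepsilon_i}$. Then

$$
\frac1N\log\int e^{Nv\varepsilon}d\mu=\max_i(\varepsilon_iv-b_i)+O(1/N).
$$

Take first $N$ and then $n$ large. The measure $\mu^{(n)}$ of §3.4 then satisfies

$$
\left|\frac1N\log\int e^{Nv\varepsilon}d\mu^{(n)}-\Phi(v)\right|\le\frac1m\qquad(|v|\le m). \tag{3.22}
$$

Keep $N$ and $n$ fixed. For given $c$, take the model of §3.4 with $k=\lfloor3N/(4\pi n^2w)\rfloor$. Its central charge $c_0=8n^2k$ obeys $c_0\to\infty$ and $\pi c_0w/6\to N$. Form the product of $P=\lfloor c/c_0\rfloor$ copies of it with $c-Pc_0$ copies of the untwisted theory (3.1). Since $cw\to\infty$, we have $P\to\infty$ and $\pi cw/6=(1+o(1))PN$.

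The product theory satisfies

$$
\log\frac{Z\big(i(1-wv)\big)}{Z(i)}=P\log M_{c_0}\!\left(\frac{\pi c_0wv}{6}\right)+O(c_0w),\qquad \log D=O(P)+O(c_0)=o(c).
$$

The term $O(c_0w)$ is bounded. Hence $\Phi_c$ converges, locally uniformly, to the first function in (3.22). Letting $m$ grow sufficiently slowly with $c$ gives $\Phi_c\to\Phi$ while preserving $\log D=o(c)$. The derivatives converge by convexity. ∎

## §4. Summary and discussion

We have shown that full modular invariance is compatible with a sharp first-order Hawking-Page transition in a free fermion CFT. In the model (3.12), the probability of the intermediate masses at $T_c$ tends to zero. Its partition function matches the gravitational one up to a bounded factor, even on the phase boundaries and at the triple points. For a symmetric orbifold this factor already diverges at $\tau=i$.

Long strings have not been removed. The denominator in (3.10) sums the series $\sum_je^{-\pi j\|h\|^2/2}$ over their total length $j$. After integration over $h$, the $j$-th term falls as $j^{-4}$. This power suppression is enough to make the series converge at $T_c$.

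The continuous passage through conical spaces and small black holes, found in Ref. [4], can also occur without any change in the leading free energy. So can a staircase with any number of steps. Theorems 2 and 3, together with (N1) and (N2), give the complete list of limits. Hence no argument based on unitarity, modular invariance, sparseness and the consistency of the operator algebra can further constrain these limits.

Our classification concerns windows that shrink to $T_c$ at zero angular potential. The intermediate states are identified with conical spaces and small black holes only through their masses. We also do not claim that the models have a local Einstein gravity dual, or that $\bar K$ is the one-loop factor of pure gravity. It would be interesting to classify the joint distributions of energy and angular momentum in the same way.

## Appendix A. General modular parameter

We prove Theorem 1(b). By modular invariance we may assume $|\tau|\ge1$ and $|\mathrm{Re}\,\tau|\le\frac12$. Then $Y(\tau)=y\ge\sqrt3/2$. Recall that $xk=\pi c/6$.

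*Lower bound.* All terms in (3.3) and (3.4) are positive. Keep only the $p^8$ twists with $\phi(1)=0$, and only the sublattices $\Lambda_{1,L}$. By (3.5),

$$
\vartheta_L:=e^{-xLy}X(\Lambda_{1,L},\phi)=1+O(e^{-\delta L}),
$$

uniformly in $\tau$ and $\phi$. The coefficient of $s^k$ in

$$
\exp\Big(\sum_L\frac{\vartheta_Ls^L}{L}\Big)=\frac1{1-s}\exp\Big(\sum_L\frac{(\vartheta_L-1)s^L}{L}\Big)
$$

therefore tends uniformly to $\exp\big(\sum_L(\vartheta_L-1)/L\big)$, which is bounded below by a positive constant. The number of twists kept cancels the factor $1/|A|$, and the lower bound follows.

*Upper bound.* If $y\ge1$, then (2.3) and part (a) give $Z(\tau)\le Z(iy)\le De^{\pi cy/6}$ with $D$ bounded.

Suppose that $y\le1$. Put $e_1=1$ and $e_2=\tau$, and let $e_3$ be the shorter of $\tau\pm1$. Then $1\le|e_j|^2\le2$. The longer of $\tau\pm1$ has squared length at least $2$. Together with $|m\tau+m'|^2\ge m^2-|mm'|+m'^2$, this shows that every non-zero vector of $\Lambda$ other than the $\pm e_j$ has squared length at least $2$. Equations (3.5) and (3.6) give

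$$
e^{-xLy}\sum_{[\Lambda:\Lambda']=L}X(\Lambda',\phi)\le\sum_{j=1}^3\alpha_j^L+Ce^{-\delta L},\qquad\alpha_j=e^{-\|\phi(e_j)\|^2/2},
$$

where we used $\pi y/2|e_j|^2\ge\pi\sqrt3/8>\frac12$.

Exponentiation preserves inequalities between series with non-negative coefficients. Hence $e^{-xky}Z_k$ is at most the coefficient of $s^k$ in

$$
(1-e^{-\delta}s)^{-C}\prod_{j=1}^3(1-\alpha_js)^{-1}. \tag{A.1}
$$

Any two of the $e_j$ form a basis of $\Lambda$, and the third is their sum or difference up to sign. This leaves three cases.

1. If $\phi=0$, the coefficient is at most $Ck^2$.
2. If exactly one $\phi(e_j)$ vanishes, the other two equal $\pm h$ for some $h\ne0$. Then (A.1) has the form $F(s)/(1-s)$, where $F$ has non-negative coefficients. The coefficient is at most $F(1)\le C\|h\|^{-4}$.
3. If no $\phi(e_j)$ vanishes, every $\alpha_j$ is at most $e^{-1/2p^2}$. For large $p$ the coefficient is at most $Ck^2e^{-k/2p^2}=Ck^2e^{-p/2}$.

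Summing over twists, we obtain

$$
e^{-\pi cy/6}Z(\tau)\le Cp^{-8}\Big(p^6+3\sum_{h\ne0}\|h\|^{-4}+p^{22}e^{-p/2}\Big).
$$

The function $\|h\|^{-4}$ is integrable on $\mathbb T^8$. The comparison with cubes used in §3.3 therefore shows that the right-hand side is bounded. ∎
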